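\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\spred}{\sigma_{\mathrm{pred}}^{2}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Derivation of the Bounds on the Achievable Rate of Stationary Rayleigh Fading Channels with Gaussian Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The subject of this paper is the noncoherent stationary Rayleigh flat-fading channel in discrete time. D\"orpinghaus and Meyr proved two upper bounds on its achievable rate that need no peak power constraint and therefore apply to Gaussian inputs. The first holds for a rectangular power spectral density. It lies within $(1+2f_d)\gamma$ nat of a known lower bound, where $f_d$ is the normalized maximum Doppler frequency and $\gamma$ is the Euler constant, and so it determines the pre-log $1-2f_d$. The second is expressed by the one-step channel prediction error variance. We give short proofs of both. The first bound follows from the concavity of the scalar logarithm, applied in a suitable basis, with no circulant approximation and no limit argument. The second follows from one application each of the Cauchy--Schwarz and Jensen inequalities. Both proofs are valid at every finite block length. An appendix gives a short proof of the known extension of the first bound to arbitrary spectra.
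\end{abstract}

\section{Introduction}
\IEEEPARstart{W}{e} study a Rayleigh flat-fading channel with memory whose law is known, but whose realization is revealed to neither terminal. For independent identically distributed (i.i.d.) proper Gaussian inputs, Deng and Haimovich \cite{DH} gave a lower bound on the achievable rate. An upper bound requires a lower bound on the conditional output entropy. The corresponding arguments of Lapidoth \cite{La}, of Sethuraman \emph{et al.} \cite{SWHL}, and of Durisi \emph{et al.} \cite{DSBS} rely on a peak power constraint, which Gaussian inputs violate.

D\"orpinghaus and Meyr \cite{DM} obtained two upper bounds without this constraint; see also the journal version with Mathar \cite{DMM}. For the first bound, which concerns a rectangular power spectral density (PSD), the Toeplitz correlation matrix of the fading is replaced in \cite{DM} by a circulant one. An inequality from \cite{GSV} is then applied to the resulting projection. The replacement is the laborious step. It uses an absolutely summable autocorrelation function, which the rectangular PSD does not have, and a bound on the largest transmit power, which for Gaussian inputs grows with the block length. For the second bound, convexity in each past transmit power is verified by means of the matrix inversion lemma, the Sherman--Morrison formula, and a sign analysis of a second derivative.

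Later, D\"orpinghaus, Gaffke, Imhof, and Mathar \cite{DGIM} proved a general inequality for expected log-determinants. Combined with Szeg\H{o}'s theorem, it yields the first bound and extends it to arbitrary PSDs. In contrast, the derivation of the first bound given here needs neither of these two results.

\subsection{Contributions}
We prove the main results of \cite{DM}, which are collected in Theorem~\ref{thm}. The channel is $y_k=h_kx_k+n_k$, with fading and noise of unit variance and fading PSD $S_h$; see Section~\ref{sec:model}. Let $w$ be exponentially distributed with mean one, let $\mu$ be the Lebesgue measure of $\{f:S_h(f)>0\}$, and define
\begin{align}
C(a)=\E\log(1+aw),\qquad
G(a)=\int_{-1/2}^{1/2}\log\bigl(1+aS_h(f)\bigr)df,\qquad
\spred=\frac{e^{G(\rho)}-1}{\rho}.
\end{align}
At the SNR $\rho$, the coherent capacity is $C(\rho)$, and $\spred$ is the one-step prediction error variance for an infinite past of constant modulus symbols.

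\begin{theorem}\label{thm}
Let the input symbols be identically distributed with $\E|x_k|^2=\rho\in(0,\infty)$, and let $z$ have the distribution of $|x_k|^2$.
\begin{enumerate}
\item If the PSD is rectangular on $[-f_d,f_d]$, then for every block length $N$
\begin{align}
\frac1N\MI(\bb y;\bb x)\le\log(1+\rho)-2f_d\,\E\log\Bigl(1+\frac{z}{2f_d}\Bigr).\label{U1}
\end{align}
\item If the symbols are independent, then for every PSD and every $N$
\begin{align}
\frac1N\MI(\bb y;\bb x)\le\log(1+\rho)-\E\log\bigl(1+\spred z\bigr).\label{U2}
\end{align}
\item For i.i.d.\ zero-mean proper Gaussian symbols and every PSD, the rate $\MI'=\lim_N\frac1N\MI(\bb y;\bb x)$ satisfies
\begin{align}
\MI'_L:=C(\rho)-G(\rho)\le\MI'\le C(\rho).\label{L}
\end{align}
Denote the right-hand sides of \eqref{U1} and \eqref{U2} for these inputs by $\MI'_U$ and $\MI'_{U,\mathrm{pred}}$. For a rectangular PSD, $\MI'_U-\MI'_L$ grows monotonically from $0$ to $(1+2f_d)\gamma$ as $\rho$ goes from $0$ to $\infty$. For every PSD, $\MI'_{U,\mathrm{pred}}-\MI'_L\le2\gamma$.
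\item For the same inputs and every PSD, $\MI'/\log\rho\to1-\mu$ as $\rho\to\infty$. In particular, the pre-log is $1-2f_d$ if the PSD is positive on $(-f_d,f_d)$ and zero outside $[-f_d,f_d]$.
\end{enumerate}
\end{theorem}

What is new are the derivations of \eqref{U1} and \eqref{U2}. For \eqref{U1}, we observe that no projection is needed. The scaled Toeplitz matrix is itself a contraction with constant diagonal, and this suffices. For \eqref{U2}, we average the \emph{reciprocal} of the prediction error variance, which is bounded above by an affine function of the past transmit powers.

The tools are classical. Lemma~\ref{lem:contraction} is a special case of the Jensen trace inequality of Brown and Kosaki \cite{BK}, and its proof is the standard eigenvector argument \cite{HP}. Lemma~\ref{lem:pred} expresses the concavity of the Schur complement \cite{An}. Both lemmas are proved in full below. The lower bound in \eqref{L} is derived as in \cite{DH}, and the elementary evaluation of the gap follows \cite{DM}. Our step-by-step comparison is with \cite{DM}. The proofs in \cite{DMM} and \cite{DGIM} were not available to us for such a comparison.

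Section~\ref{sec:model} fixes the model and the notation. Section~\ref{sec:bounds} contains the first upper bound, the lower bound, and their gap. Section~\ref{sec:pred} treats the prediction based bound and completes the proof of Theorem~\ref{thm}. Section~\ref{sec:concl} concludes the paper. The appendix, which is not needed for Theorem~\ref{thm}, reproves the inequality of \cite{DGIM}.

\section{System Model}\label{sec:model}
The output at time $k$ is
\begin{align}
y_k=h_kx_k+n_k,
\end{align}
where input, fading, and noise are mutually independent. The noise is white proper Gaussian with zero mean. The fading is a stationary zero-mean proper Gaussian process with
\begin{align}
\E[h_kh_l^*]=\int_{-1/2}^{1/2}S_h(f)e^{j2\pi(k-l)f}df .
\end{align}
By scaling input and output, we may assume that fading and noise have unit variance, so that $\rho=\E|x_k|^2$ is the SNR. The PSD $S_h$ can be any nonnegative function with integral one. It is called rectangular if it equals $1/(2f_d)$ for $|f|\le f_d$ and vanishes elsewhere, where $0<f_d\le1/2$. Logarithms are natural.

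\subsection{Matrix-Vector Notation}
Let $\bb x,\bb y,\bb h$ be the vectors of the first $N$ inputs, outputs, and fading weights. Put
\begin{align}
\bb R=\E[\bb h\bb h^H],\qquad \bb X=\diag(\bb x),\qquad z_k=|x_k|^2,\qquad \bb Z=\diag(z_1,\dots,z_N).
\end{align}
We write $\preceq$ for the positive semidefinite order. For $\bb v\in\mathbb C^N$ and $V(f)=\sum_lv_le^{-j2\pi lf}$,
\begin{align}
\bb v^H\bb R\bb v=\int_{-1/2}^{1/2}S_h(f)|V(f)|^2df,\qquad
\bb v^H\bb v=\int_{-1/2}^{1/2}|V(f)|^2df.\label{parseval}
\end{align}
A nonzero trigonometric polynomial has finitely many zeros in a period, so $\bb R$ is positive definite. With $\bb R_k$ and $\bb Z_k$ denoting the leading $k\times k$ blocks, let
\begin{align}
\Phi_k=\log\det(\bb I+\bb Z_k\bb R_k),\qquad
\bar\Phi_k(a)=\log\det(\bb I+a\bb R_k),\qquad \Phi_0=\bar\Phi_0=0 .
\end{align}

Apart from elementary facts on entropy and matrices, we use one external result, which is also used in \cite{DM}. Szeg\H{o}'s theorem \cite[Chs.~2 and 3]{GS}, applied to the Toeplitz determinants of the integrable function $1+aS_h$ with $a\ge0$, states that
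\begin{align}
\bar\Phi_k(a)-\bar\Phi_{k-1}(a)\downarrow G(a)\qquad\text{as }k\to\infty.\label{szego}
\end{align}
In particular, $\bar\Phi_N(a)/N\ge G(a)$ and $\bar\Phi_N(a)/N\to G(a)$.

\section{Bounds on the Achievable Rate}\label{sec:bounds}
We bound the two terms of $\MI(\bb y;\bb x)=h(\bb y)-h(\bb y|\bb x)$ separately. For i.i.d.\ inputs, both terms are subadditive in $N$ and at least $N\log(\pi e)$. Hence, the limit $\MI'$ exists.

\subsection{The Output Entropy $h(\bb y)$}
Since $\E|y_k|^2=1+\rho$, subadditivity and the maximum entropy property of the Gaussian distribution give
\begin{align}
h(\bb y)\le N\log(\pi e)+N\log(1+\rho).\label{hyU}
\end{align}
For i.i.d.\ zero-mean proper Gaussian inputs, the outputs given $\bb h$ are independent proper Gaussian with variances $1+\rho|h_k|^2$. Thus,
\begin{align}
h(\bb y)\ge h(\bb y|\bb h)=N\log(\pi e)+NC(\rho).\label{hyL}
\end{align}

\subsection{The Conditional Entropy $h(\bb y|\bb x)$}
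Given $\bb x$, the output is proper Gaussian with covariance matrix $\bb I+\bb X\bb R\bb X^H$. The identity $\det(\bb I+\bb A\bb B)=\det(\bb I+\bb B\bb A)$ then yields
\begin{align}
h(\bb y|\bb x)=N\log(\pi e)+\E\Phi_N.\label{hyx}
\end{align}

\subsubsection{Upper Bound}
The function $\Phi_N=\log\det\bb R+\log\det(\bb R^{-1}+\bb Z)$ is concave in $\bb Z$, and $\E\bb Z=\rho\bb I$. Therefore,
\begin{align}
\E\Phi_N\le\bar\Phi_N(\rho).\label{PhiU}
\end{align}

\subsubsection{Lower Bound for a Rectangular PSD}
\begin{lemma}\label{lem:contraction}
If $\bb 0\preceq\bb P\preceq\bb I$ and $\bb D=\diag(d_1,\dots,d_N)$ with all $d_k\ge0$, then
\begin{align}
\log\det(\bb I+\bb D\bb P)\ge\sum_{k}P_{kk}\log(1+d_k).
\end{align}
\end{lemma}
\begin{IEEEproof}
Let the unitary matrix $\bb U$ diagonalize $\bb P^{1/2}\bb D\bb P^{1/2}$, and put $\bb B=\bb P^{1/2}\bb U$. Then $\bb B^H\bb D\bb B$ is diagonal, $\bb B\bb B^H=\bb P$, and $\bb B^H\bb B\preceq\bb I$. Hence,
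\begin{align}
\log\det(\bb I+\bb D\bb P)
&=\log\det(\bb I+\bb B^H\bb D\bb B)
=\sum_i\log\Bigl(1+\sum_k|B_{ki}|^2d_k\Bigr)\nonumber\\
&\stackrel{(a)}{\ge}\sum_i\sum_k|B_{ki}|^2\log(1+d_k)
\stackrel{(b)}{=}\sum_kP_{kk}\log(1+d_k).
\end{align}
Step (a) is the concavity of $d\mapsto\log(1+d)$. For each $i$, the weights $|B_{ki}|^2$ sum to at most one, and the remaining weight is placed at $d=0$. Step (b) uses $\bb B\bb B^H=\bb P$.
\end{IEEEproof}

For the rectangular PSD, \eqref{parseval} shows that $\bb P=2f_d\bb R$ satisfies $\bb 0\preceq\bb P\preceq\bb I$. Its diagonal entries equal $2f_d$. With $\bb D=\bb Z/(2f_d)$, the lemma gives, for every input vector,
\begin{align}
\Phi_N\ge2f_d\sum_{k=1}^N\log\Bigl(1+\frac{z_k}{2f_d}\Bigr).\label{PhiL}
\end{align}

\subsection{The Achievable Rate}
\subsubsection{Lower Bound}
For i.i.d.\ Gaussian inputs, \eqref{hyL}--\eqref{PhiU} give $\MI(\bb y;\bb x)\ge NC(\rho)-\bar\Phi_N(\rho)$. By \eqref{szego}, it follows that $\MI'\ge\MI'_L$. As $\bb x$ and $\bb h$ are independent, we also have $\MI(\bb y;\bb x)\le\MI(\bb y;\bb x|\bb h)=NC(\rho)$. This proves \eqref{L}.

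\subsubsection{Upper Bound}
Taking the expectation of \eqref{PhiL} and using \eqref{hyU} and \eqref{hyx} proves \eqref{U1}. For Gaussian inputs, $z$ is distributed as $\rho w$, so that
\begin{align}
\MI'_U=\log(1+\rho)-2f_d\,C\Bigl(\frac{\rho}{2f_d}\Bigr).
\end{align}

\subsubsection{Tightness of the Bounds}
Let $\Delta(a)=\log(1+a)-C(a)$. Then $\Delta(0)=0$, and
\begin{align}
\Delta'(a)=\frac1{1+a}-\E\frac{w}{1+aw}\stackrel{(a)}{\ge}0,\qquad
\lim_{a\to\infty}\Delta(a)=-\lim_{a\to\infty}\E\log\frac{1+aw}{1+a}\stackrel{(b)}{=}-\E\log w=\gamma .\label{Delta}
\end{align}
Here, (a) is Jensen's inequality, and (b) is dominated convergence, since $(1+aw)/(1+a)$ lies between $1$ and $w$. For the rectangular PSD, $G(\rho)=2f_d\log(1+\rho/(2f_d))$, and therefore
\begin{align}
\MI'_U-\MI'_L=\Delta(\rho)+2f_d\,\Delta\Bigl(\frac{\rho}{2f_d}\Bigr).\label{gap1}
\end{align}
By \eqref{Delta}, this difference grows monotonically from $0$ to $(1+2f_d)\gamma$.

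\subsection{The High SNR Behavior}\label{sec:high}
For every PSD, dominated convergence gives
\begin{align}
\frac{\partial\MI'_L}{\partial\log\rho}
=\E\frac{\rho w}{1+\rho w}-\int_{-1/2}^{1/2}\frac{\rho S_h(f)}{1+\rho S_h(f)}df\;\longrightarrow\;1-\mu
\qquad\text{as }\rho\to\infty .
\end{align}
Hence, $\MI'_L/\log\rho\to1-\mu$. For the rectangular PSD, the gap \eqref{gap1} is bounded, so $\MI'_U$ and $\MI'$ have the same pre-log $1-2f_d$. The general case follows in the next section.

\section{The Upper Bound Based on the One-Step Prediction Error Variance}\label{sec:pred}
In this section, the PSD is arbitrary and the inputs are i.i.d.

\subsection{The Prediction Error Variance}
For $1\le k\le N$, let $\bb e_k=(0,\dots,0,1)^T\in\mathbb C^k$ and define
\begin{align}
\bb A_k=\bb R_k^{-1}+\diag(z_1,\dots,z_{k-1},0),\qquad \epsilon_k=\bb e_k^H\bb A_k^{-1}\bb e_k>0 .
\end{align}
The quantity $\epsilon_k$ is the error variance in predicting $h_k$ from the past inputs and outputs, although we only need its definition. A rank-one update gives
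\begin{align}
e^{\Phi_k}=\det\bb R_k\,\det(\bb A_k+z_k\bb e_k\bb e_k^H)=\det\bb R_k\,\det\bb A_k\,(1+z_k\epsilon_k).
\end{align}
For $z_k=0$, the last row of $\bb I+\bb Z_k\bb R_k$ is $\bb e_k^H$, and the left-hand side equals $e^{\Phi_{k-1}}$. Thus, $\det\bb R_k\det\bb A_k=e^{\Phi_{k-1}}$, and we obtain the chain rule
\begin{align}
\Phi_k-\Phi_{k-1}=\log(1+z_k\epsilon_k).\label{chain}
\end{align}
Let $\bar{\bb A}_k$ and $\bar\epsilon_k$ be the values of $\bb A_k$ and $\epsilon_k$ when all powers equal $\rho$. In this case, \eqref{chain} and \eqref{szego} show that $\log(1+\rho\bar\epsilon_k)\ge G(\rho)$, that is, $\bar\epsilon_k\ge\spred$.

\begin{lemma}\label{lem:pred}
$\E[1/\epsilon_k]\le1/\bar\epsilon_k\le1/\spred$.
\end{lemma}
\begin{IEEEproof}
The deterministic vector $\bb v=\bar{\bb A}_k^{-1}\bb e_k$ satisfies $\bb e_k^H\bb v=\bb v^H\bar{\bb A}_k\bb v=\bar\epsilon_k$. By the Cauchy--Schwarz inequality,
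\begin{align}
\bar\epsilon_k^{\,2}=|\bb e_k^H\bb v|^2\le(\bb e_k^H\bb A_k^{-1}\bb e_k)(\bb v^H\bb A_k\bb v)=\epsilon_k\,\bb v^H\bb A_k\bb v .
\end{align}
Dividing by $\epsilon_k$ and using $\E\bb A_k=\bar{\bb A}_k$ gives $\bar\epsilon_k^{\,2}\,\E[1/\epsilon_k]\le\bar\epsilon_k$.
\end{IEEEproof}

\subsection{Upper Bound on the Achievable Rate}
For $z_k\ge0$, the function $u\mapsto\log(1+z_k/u)$ is convex and nonincreasing on $u>0$. Therefore,
\begin{align}
\E\log(1+z_k\epsilon_k)\stackrel{(a)}{\ge}\E\log\Bigl(1+\frac{z_k}{\E[1/\epsilon_k]}\Bigr)\stackrel{(b)}{\ge}\E\log(1+\spred z).\label{step}
\end{align}
Step (a) is Jensen's inequality for $u=1/\epsilon_k$, which depends only on $z_1,\dots,z_{k-1}$ and is thus independent of $z_k$. Step (b) is Lemma~\ref{lem:pred}. Summing \eqref{step} over $k$ and using \eqref{chain}, \eqref{hyU}, and \eqref{hyx} proves \eqref{U2}.

\subsection{Proper Gaussian Input Symbols}
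For Gaussian inputs, $\MI'_{U,\mathrm{pred}}=\log(1+\rho)-C(e^{G(\rho)}-1)$. Consequently,
\begin{align}
\MI'_{U,\mathrm{pred}}-\MI'_L=\Delta(\rho)+\Delta\bigl(e^{G(\rho)}-1\bigr)\le2\gamma .
\end{align}
Together with Section~\ref{sec:high}, this gives $\MI'/\log\rho\to1-\mu$ for every PSD. The proof of Theorem~\ref{thm} is complete.

\subsection{Other Power Constraints}
If the average power is only bounded from above, Theorem~\ref{thm} applies with the power actually used. For Gaussian inputs, one may insert the largest admissible power, because $\MI'$ is nondecreasing in $\rho$. Indeed, scaling the output and adding independent noise emulates any lower SNR. Under a peak constraint $z\le P_{\mathrm{peak}}$, concavity gives $\E\log(1+cz)\ge(\rho/P_{\mathrm{peak}})\log(1+cP_{\mathrm{peak}})$ for $c\ge0$. Substituting this into \eqref{U1} and \eqref{U2} yields the peak power constrained bounds that are optimized over the average power in \cite{DM}.

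\section{Conclusion}\label{sec:concl}
Both upper bounds of \cite{DM} follow from short finite-dimensional arguments. The bound for the rectangular PSD uses only that $2f_d\bb R$ is a contraction with diagonal $2f_d$. The prediction based bound rests on the fact that the matrix $\bb A_k$ is affine in the transmit powers. Neither proof requires a summable autocorrelation function or bounded input symbols, and both bounds hold at every block length.

\appendices
\section{Extension of the First Upper Bound to an Arbitrary PSD}
The inequality of \cite{DGIM} states that, for identically distributed $z_k$, replacing $\bb R$ by the diagonal matrix of its eigenvalues cannot increase $\E\log\det(\bb I+\bb Z\bb R)$. Equivalently,
\begin{align}
\E\log\det(\bb I+\bb Z\bb R)\ge\E\log\det(\bb I+z\bb R).\label{dgim}
\end{align}
We give a direct proof for any positive definite $\bb R$. It combines two known ideas: integrating an estimation error over the SNR, as done in \cite{DSBS} under a peak constraint, and the layer decomposition behind rearrangement inequalities such as that of Lorentz \cite{Lo}.

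Clip the powers at a level $t\ge0$, that is, let $\bb Z(t)=\diag(\min\{z_1,t\},\dots,\min\{z_N,t\})$. The function $t\mapsto\log\det(\bb R^{-1}+\bb Z(t))$ is continuous and piecewise smooth, and its total increase is $\Phi_N$. Therefore,
\begin{align}
\Phi_N=\int_0^\infty\sum_{k:\,z_k>t}\bigl[(\bb R^{-1}+\bb Z(t))^{-1}\bigr]_{kk}\,dt
\stackrel{(a)}{\ge}\int_0^\infty\sum_{k:\,z_k>t}\bigl[(\bb R^{-1}+t\bb I)^{-1}\bigr]_{kk}\,dt ,
\end{align}
where (a) holds because $\bb Z(t)\preceq t\bb I$ and matrix inversion reverses the order. All terms are nonnegative, so we may take the expectation under the integral:
\begin{align}
\E\Phi_N\ge\int_0^\infty\Pr(z>t)\operatorname{tr}\bigl[(\bb R^{-1}+t\bb I)^{-1}\bigr]dt
=\E\int_0^z\operatorname{tr}\bigl[(\bb R^{-1}+t\bb I)^{-1}\bigr]dt
=\E\log\det(\bb I+z\bb R).
\end{align}
This proves \eqref{dgim}. With \eqref{szego}, \eqref{hyU}, and \eqref{hyx}, we obtain for identically distributed inputs, every PSD, and every $N$
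\begin{align}
\frac1N\MI(\bb y;\bb x)\le\log(1+\rho)-\E\,G(z).
\end{align}
For i.i.d.\ Gaussian inputs, this bound exceeds $\MI'_L$ by $\Delta(\rho)+\int_{-1/2}^{1/2}\Delta(\rho S_h(f))df\le(1+\mu)\gamma$.

\end{document}
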